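\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\k}{\kappa}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\fa}{\varphi}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ts}{T_{\mathrm{sur}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\jb}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title{A short proof of convergence and global existence\\ for the coupled KPZ equation}
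\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Funaki and Hoshino proved that two approximations of the multi-component KPZ equation have a common limit, computed their renormalization under the trilinear condition, and showed that under this condition the limit is global for almost every initial value. We give a short self-contained proof of all three results. The one ill-defined product involving the unknown is treated as a random Volterra operator, an idea used by Gubinelli, Koch and Oh for wave equations. No commutator estimate and no time regularity of the unknown is then needed, and one fixed point problem covers every approximation that occurs. The stochastic estimates rest on one convolution inequality and one cancellation.
\end{abstract}

\section{Introduction and main results}

\subsection{Coupled KPZ equation}

Let $\xi=(\xi^\a)_{\a=1}^d$ be independent space-time white noises on $\R\times\T$, where $\T=\R/\Z$. Write $\partial=\partial_x$ and $\LL=\partial_t-\frac12\partial^2$. The coupled KPZ equation is the formal system
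$$
\LL h^\a=\tfrac12\Ga^\a_{\b\ga}\partial h^\b\partial h^\ga+\si^\a_\b\xi^\b,\qquad 1\le\a\le d.
$$
Repeated indices are summed, $\Ga^\a_{\b\ga}=\Ga^\a_{\ga\b}$, and the matrix $\si$ is invertible. Put $A=\si\si^{\mathsf T}$ and $\hat\Ga^\a_{\b\ga}=(\si^{-1})^\a_{\a'}\Ga^{\a'}_{\b'\ga'}\si^{\b'}_\b\si^{\ga'}_\ga$. The \emph{trilinear condition} is
\begin{equation}\label{tri}
\hat\Ga^\a_{\b\ga}\ \text{ is symmetric in all three indices.}
\end{equation}

\subsection{Two approximating equations}

Take an even $\eta\in C_0^\infty(\R)$ with integral one. Set $\eta^\e=\e^{-1}\eta(\cdot/\e)$ and $c^\e=\e^{-1}\|\eta\|_{L^2}^2$ for small $\e>0$. The equations studied in \cite{FH} are
\begin{align}
\LL h^{\e,\a}&=\tfrac12\Ga^\a_{\b\ga}\big(\partial h^{\e,\b}\partial h^{\e,\ga}-c^\e A^{\b\ga}-B^{\e,\b\ga}\big)+\si^\a_\b\xi^\b*\eta^\e,\label{ap1}\\
\LL\tilde h^{\e,\a}&=\tfrac12\Ga^\a_{\b\ga}\big(\partial\tilde h^{\e,\b}\partial\tilde h^{\e,\ga}-c^\e A^{\b\ga}-\tilde B^{\e,\b\ga}\big)*\eta^\e*\eta^\e+\si^\a_\b\xi^\b*\eta^\e.\label{ap2}
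\end{align}
The second comes from \cite{FQ,F}, where it serves to study invariant measures. The constant matrices $B^\e,\tilde B^\e$ are those of \cite{FH}. We define them in \eqref{XYZ} and compute them in Section \ref{sec4}.

Let $\CC^a$ be the Besov space $\mathcal B^a_{\infty,\infty}(\T;\R^d)$, with norm $\|\cdot\|_a$. A \emph{solution} on $[0,T]$ is a mild solution $h\in C([0,T],\CC^\de)$ with $\partial h\in L^q([0,T],L^\infty)$ for some $q>2$. Since the heat semigroup $P_t=e^{t\partial^2/2}$ is not strongly continuous on all of $\CC^\de$, continuity at $t=0$ always refers to $h(t)-P_th(0)$.

\subsection{Main results}

Fix $0<\de<\de'<\frac12$. The following are Theorems 1.1--1.3 of \cite{FH}.

\begin{theo}\label{t1}
For every $h(0)\in\CC^\de$, equation \eqref{ap1} has a unique solution up to a time $\Ts^\e\in(0,\infty]$, and its $\CC^\de$ norm blows up at $\Ts^\e$ if this time is finite. There are a random time $\Ts\in(0,\infty]$ and a process $h$ on $[0,\Ts)$ with the same blow-up property such that, for all $0<t<T$ and $\la>0$,
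\begin{align*}
&P\big(\|h^\e-h\|_{C([0,T],\CC^\de)\cap C([t,T],\CC^{\de'})}>\la,\ T<\Ts\wedge\Ts^\e\big)\\
&\quad+P(\Ts^\e\le\Ts-\la,\ \Ts<\infty)+P(\Ts^\e\le T,\ \Ts=\infty)\longrightarrow0
\end{align*}
as $\e\downarrow0$. The same holds for \eqref{ap2}, with the same $h$ and $\Ts$. These are functions of $h(0)$ and of the driver constructed in Section \ref{sec3}.
\end{theo}

\begin{theo}\label{t2}
Each of $B^\e$ and $\tilde B^\e$ stays bounded as $\e\downarrow0$ if and only if \eqref{tri} holds. In that case the solutions of \eqref{ap1} and \eqref{ap2} with these matrices replaced by zero also converge, and their limits satisfy
$$
\tilde h^\a_{\tilde B=0}(t,x)=h^\a_{B=0}(t,x)+c^\a t,\qquad
c^\a=\tfrac1{24}\,\si^\a_\b\hat\Ga^\b_{\a_1\a_2}\hat\Ga^{\a_1}_{\b_1\b_2}\hat\Ga^{\a_2}_{\b_1\b_2}.
$$
\end{theo}

Let $\CC_0^{\de-1}$ be the mean zero part of $\CC^{\de-1}$. Let $\mu_A$ be the centered Gaussian measure on it with $E[\hat u^\a(k)\hat u^\b(l)]=A^{\a\b}1_{\{k+l=0\}}$ for $k,l\ne0$.

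\begin{theo}\label{t3}
Assume \eqref{tri}. Then $h^\e$ and $\tilde h^\e$ are almost surely global. There is a set $\mathcal G\subset\CC_0^{\de-1}$ with $\mu_A(\mathcal G)=1$ such that $\Ts=\infty$ almost surely whenever $\partial h(0)\in\mathcal G$, so that the convergence in Theorem \ref{t1} holds on every bounded time interval. The process $u=\partial h$ is Markov and $\mu_A$ is invariant for it.
\end{theo}

\begin{rem}
The proof in \cite{FH} adapts the solution theory and the stochastic estimates of Hoshino \cite{Ho}, which build on \cite{GIP,GP}. It needs the trilinear commutator lemma and a commutator of the heat integral with the paraproduct, hence H\"older norms in time. For \eqref{ap2} the mollifier must also be commuted through, and a third solution map is introduced for the Galerkin approximation. All of this is replaced here by Lemmas \ref{local} and \ref{lemR}, and the remaining stochastic estimates are Lemma \ref{trees}.

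Local solutions can also be built by regularity structures (see \cite[Section 5.2]{HM}) or by the renormalization group \cite{KM}. Under \eqref{tri} there is a theory of martingale solutions \cite{GPgen}. Hairer and Mattingly \cite{HM} extend the global existence to all initial values. We use none of these results.
\end{rem}

\begin{rem}
The ingredients have the following sources. The expansion of the solution and the cancellation in Lemma \ref{cancel} go back to \cite{Ha,GP}, and the paraproduct splitting to \cite{GIP}. Replacing commutators by a random operator is the idea of Gubinelli, Koch and Oh \cite{GKO}. Random operators appear earlier in \cite{B96} and, for discretizations of KPZ, in \cite{GP}. Estimating chaos kernels in space-time Fourier variables follows \cite{MWX}. The symmetrizations in Section \ref{sec4} are those of \cite{Ha,Ho}, and the trace identity there is from \cite{FH}. Section \ref{sec5} is a variant of the invariant measure argument of \cite{B94,DPD,FH}. Our contribution is the shorter proof obtained by combining them.
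\end{rem}

\subsection{Notations and organization of the paper}

Passing from $h$ to $\si^{-1}h$ replaces $(\si,\Ga,A,B^\e)$ by $(\Id,\hat\Ga,\Id,\si^{-1}B^\e\si^{-\mathsf T})$. \emph{We therefore assume $\si=\Id$.} For vectors $u,v$ and a matrix $M$, write $u\cdot v=(\Ga^\a_{\b\ga}u^\b v^\ga)_\a$ and $\Ga(M)=(\Ga^\a_{\b\ga}M^{\b\ga})_\a$. Put $e_k=e^{2\pi ikx}$, $\jb k=1+|k|$ and $\la_k=2\pi^2k^2$.

Let $\fa$ be any real even Schwartz function with $\fa(0)=1$, and put $\fa_k=\fa(\e k)$. Let $m$ be either the identity or the Fourier multiplier $\fa(\e D)^2$, with symbol $m_k$. We study
\begin{equation}\label{eq}
\LL h=\tfrac12m\big(\partial h\cdot\partial h-\Ga(c^\e\Id+B^\e)\big)+\fa(\e D)\xi,\qquad c^\e=\sum_{k\in\Z}\fa_k^2 .
\end{equation}
When $\fa$ is the Fourier transform of $\eta$, Parseval's identity shows that the two choices of $m$ give \eqref{ap1} and \eqref{ap2}.

We use the following textbook facts; see \cite[Chapter 2]{BCD} and \cite[Appendix A]{GIP}. Let $u\prec v$ be Bony's paraproduct and $u\succeq v=uv-u\prec v$. For vectors both are contracted with $\Ga$. For $0<t\le1$ and $0<\nu<1$,
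\begin{equation}\label{besov}
\begin{gathered}
\|u\prec v\|_b\lesssim\|u\|_{L^\infty}\|v\|_b,\qquad
\|u\succeq v\|_{a+b}\lesssim\|u\|_a\|v\|_b\quad(b<0<a+b),\\
\|P_tu\|_b\lesssim t^{-(b-a)/2}\|u\|_a\quad(a\le b),\\
\|(P_t-1)u\|_{a-\nu}\lesssim t^{\nu/2}\|u\|_a,\qquad\|(m-1)u\|_{a-\nu}\lesssim\e^\nu\|u\|_a.
\end{gathered}
\end{equation}
With the dyadic partition of \cite{BCD}, we have $e_k\prec e_l=\chi(k,l)e_{k+l}$, where
\begin{equation}\label{chi}
0\le\chi\le1,\qquad\chi(k,l)=0\ \text{ if }|k|>\tfrac89|l|,\qquad\chi(k,l)=1\ \text{ if }|l|\ge C\jb k.
\end{equation}
We also use Kolmogorov's continuity criterion, the product formula for multiple Wiener integrals, and the equivalence of all moments on a finite sum of chaoses \cite{J}. Throughout,
$$
0<\k<\min(\de/20,\ \tfrac12-\de'),\qquad p=2/\k .
$$

Section \ref{sec2} is deterministic. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}, respectively.

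\section{Expansion and solution of the equation}\label{sec2}

\subsection{Preliminary consideration}

In this subsection $\e>0$, so all the stochastic fields defined below are smooth in $x$. Let $\Pi_0$ be the projection onto constants, and set
$$
IF(t)=\int_{-\infty}^te^{-(t-s)\Pi_0}P_{t-s}F(s)\,ds,\qquad JF(t)=\int_0^tP_{t-s}F(s)\,ds .
$$
Thus $\LL IF=F-\Pi_0IF$. Define the stationary fields
\begin{equation}\label{XYZ}
\begin{gathered}
X=\partial I\fa(\e D)\xi,\qquad Y=\tfrac12\partial Im(X\cdot X),\qquad Z=\partial Im(Y\cdot X),\\
B^{\e,\b\ga}=E[Y^\b Y^\ga+2Z^\b X^\ga],\qquad Q=\tfrac12Y\cdot Y+Z\succeq X-\tfrac12\Ga(B^\e),\\
H=I\Big(\fa(\e D)\xi+\tfrac12m\big(X\cdot X-c^\e\Ga(\Id)\big)+m(Y\cdot X)\Big).
\end{gathered}
\end{equation}
Then $\partial H=X+Y+Z$. Write $h=H+f$ and $w=Z+\partial f$, so that $\partial h=X+Y+w$. Expanding the square turns \eqref{eq} into
\begin{equation}\label{f}
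\LL f=\Pi_0H+m(w\prec X+N),\qquad N=(w-Z)\succeq X+Q+Y\cdot w+\tfrac12w\cdot w,
\end{equation}
with $f(0)=f_0:=h(0)-H(0)$.

In the limit, $w$ and $X$ have regularities just below $\frac12$ and $-\frac12$, so the first product in $N$ is the only one involving the unknown that is ill-defined. By Duhamel's formula,
$$
w-Z=\partial Jm(w\prec X)+r,\qquad r:=\partial P_tf_0+\partial JmN .
$$
The term $r$ will have regularity above $\frac12$. The other term contributes to $N$ a linear function of $w$, namely
\begin{equation}\label{R}
Rw(t)=\int_0^tR(t,s)w(s)\,ds,\qquad R(t,s)v=\big[\partial P_{t-s}m(v\prec X(s))\big]\succeq X(t).
\end{equation}
We regard the kernel $R$ as part of the data, and solve for the pair $(w,N)$:
\begin{equation}\label{sys}
\begin{aligned}
w&=Z+\partial P_tf_0+\partial Jm(w\prec X+N),\\
N&=Rw+(\partial P_tf_0+\partial JmN)\succeq X+Q+Y\cdot w+\tfrac12w\cdot w .
\end{aligned}
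\end{equation}
Given a solution of \eqref{sys}, put
\begin{equation}\label{h}
h=H+f,\qquad f=P_tf_0+J\Pi_0H+Jm(w\prec X+N).
\end{equation}
The first line of \eqref{sys} says that $w=Z+\partial f$. The second is then the formula for $N$ in \eqref{f}. Hence $h$ solves \eqref{eq}.

\subsection{Drivers}

A \emph{driver} is a tuple $\DD=(m,H,X,Y,Z,Q,R)$, where $m$ is a bounded operator $\CC^a\to\CC^{a-\k}$ for $a=-\frac12-\k$ and $a=-8\k$, and for every $T$
\begin{gather*}
H,Z\in C([0,T],\CC^{1/2-\k}),\qquad X\in C([0,T],\CC^{-1/2-\k}),\qquad Y,Q\in C([0,T],\CC^{-\k}),\\
(t-s)^{1-\k}R(t,s)\in L^p\big(\{0<s<t<T\};\,L(\CC^{1/2-3\k},\CC^{-8\k})\big).
\end{gather*}
Let $\|\DD\|_T$ be the sum of these norms. The system \eqref{sys} makes sense for any driver. We call $\DD$ \emph{smooth} if it is a realization of \eqref{XYZ} and \eqref{R} for some $\e>0$.

\subsection{Deterministic result}

\begin{lemm}\label{local}
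There is $c\in(0,1)$ with the following property. Let $K\ge1$ and $T_*=cK^{-2/\k}$. On the set of $(h(0),\DD)$ with $h(0)\in\CC^\de$ and $\|\partial h(0)\|_{\de-1}+\|\DD\|_1\le K$, the system \eqref{sys} has a solution on $(0,T_*]$ such that $\|w(t)\|_{L^\infty}\lesssim Kt^{-(1+2\k-\de)/2}$ and the map
$$
(h(0),\DD)\longmapsto h\in C([0,T_*],\CC^\de)\cap C((0,T_*],\CC^{\de'})
$$
given by \eqref{h} is continuous.
\end{lemm}

\begin{proof}
Put $\theta=1-\de+3\k$ and use the norms
$$
\|w\|=\sup_{0<t\le T_*}\ \max_{a\in\{2\k,\,1/2-3\k\}}t^{(1+a-\de)/2}\|w(t)\|_a,\qquad
\|N\|=\|t^\theta N\|_{L^p((0,T_*),\CC^{-8\k})}.
$$
H\"older's inequality gives, for $a,b<1-\k/2$,
\begin{equation}\label{beta}
\int_0^t(t-s)^{-a}s^{-b}|F(s)|\,ds\lesssim t^{1-\k/2-a-b}\|F\|_{L^p(0,t)} .
\end{equation}
We have $\|\partial f_0\|_{\de-1}\lesssim K$, so $\|\partial P_tf_0\|_a\lesssim Kt^{-(1+a-\de)/2}$ for $a>0$.

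By \eqref{besov}, for $\de\le b\le\frac32-3\k$,
\begin{equation}\label{J1}
\begin{aligned}
\|Jm(w\prec X)(t)\|_b&\lesssim K^2\|w\|\int_0^t(t-s)^{-(b+1/2+2\k)/2}s^{-(1+2\k-\de)/2}ds\\
&\lesssim K^2\|w\|\,t^{\k-(b-\de)/2}.
\end{aligned}
\end{equation}
By \eqref{beta} and $\de/2-8\k\ge\k$, for $\de\le b\le\frac32+2\k$,
\begin{equation}\label{J2}
\|JmN(t)\|_b\lesssim K\int_0^t(t-s)^{-(b+9\k)/2}\|N(s)\|_{-8\k}\,ds\lesssim K\|N\|\,t^{\k-(b-\de)/2}.
\end{equation}
These bounds with $b=a+1$ control the first line of \eqref{sys}.

For the second line, take $b=\frac32+2\k$ in \eqref{J2} to bound $r$ in $\CC^{1/2+2\k}$. Let $\Theta(t,s)$ be the operator norm of $(t-s)^{1-\k}R(t,s)$. Then \eqref{besov} and \eqref{beta} give
\begin{align*}
\|r\succeq X(t)\|_{\k}&\lesssim K^2(1+\|N\|)\,t^{-3/4-\k+\de/2},\\
\|Rw(t)\|_{-8\k}&\lesssim\|\Theta(t,\cdot)\|_{L^p(0,t)}\|w\|\,t^{-3/4+2\k+\de/2},\\
\|(Q+Y\cdot w+\tfrac12w\cdot w)(t)\|_{-\k}&\lesssim(K+K\|w\|+\|w\|^2)\,t^{-1-2\k+\de}.
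\end{align*}
Since $\de<\frac12$, each of these powers of $t$ is at most $t^{\k-\theta}$.

Let $\Phi(w,N)$ be the right side of \eqref{sys}. We have shown that
$$
\|\Phi(w,N)\|\le CK+CT_*^\k\big(K^2(1+\|w\|+\|N\|)+\|w\|^2\big).
$$
Each term of $\Phi$ is multilinear in $(w,N,f_0,\DD)$, so the same estimates apply to differences. If $T_*^\k K^2$ is small enough, $\Phi$ is therefore a contraction of the ball of radius $2CK$, and its fixed point depends continuously on $(h(0),\DD)$.

Finally, \eqref{J1} and \eqref{J2} with $b=\de$ and $b=\de'$ give the continuous dependence of $h$. They also show that the integrals in \eqref{h} tend to zero in $\CC^\de$ as $t\downarrow0$. Continuity in $t>0$ follows from the same bounds with slightly larger $b$ and the estimate on $P_t-1$.
\end{proof}

For a smooth driver, the function $h$ just constructed is a solution of \eqref{eq}, and it is the only one. Indeed, the $L^\infty$ distance $\Delta(t)$ between the gradients of two solutions satisfies $\Delta(t)\lesssim\int_0^t(t-s)^{-1/2}M(s)\Delta(s)ds$ with $M\in L^q$, $q>2$. Young's inequality gives $\|\Delta\|_{L^q(0,T)}\lesssim T^{1/2-1/q}\|M\|_{L^q}\|\Delta\|_{L^q(0,T)}$, so $\Delta=0$ on successive short intervals. Thus \eqref{eq} has a unique maximal solution.

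\begin{prop}\label{cont}
Let $\DD^j$ be smooth drivers with $\|\DD^j-\DD\|_T\to0$ for all $T$. Let $h^j$ be the maximal solutions, and suppose $h^j(0)\to h(0)$ in $\CC^\de$. There are $\Ts\in(0,\infty]$ and a function $h$ on $[0,\Ts)$, depending only on $(h(0),\DD)$, with these properties.

{\rm(1)} If $0<t<T<\Ts$, then $h^j$ exists on $[0,T]$ for large $j$ and converges to $h$ in $C([0,T],\CC^\de)\cap C([t,T],\CC^{\de'})$.

{\rm(2)} If $\Ts<\infty$, then
\begin{equation}\label{rate}
\liminf_{t\uparrow\Ts}\,(\Ts-t)\|\partial h(t)\|_{\de-1}^p>0 .
\end{equation}
In particular, taking a constant sequence, \eqref{rate} holds for the maximal solution of \eqref{eq}.
\end{prop}

\begin{proof}
Call $T\ge0$ good if $h^j$ exists on $[0,T]$ for large $j$ and converges in $C([0,T],\CC^\de)$. Let $\Ts$ be the supremum of the good times and $h$ the limit. Zero is good. If $t$ is good, apply Lemma \ref{local} from time $t$ with
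$$
K=2+\|\DD\|_{t+1}+\|\partial h(t)\|_{\de-1}.
$$
It shows that $t+cK^{-p}$ is good, with locally uniform convergence in $\CC^{\de'}$ on $(t,t+cK^{-p}]$. This gives (1), since $K$ is locally bounded on $[0,\Ts)$. It also gives $\Ts-t\ge cK^{-p}$, and hence (2).

Given two sequences with the same limit $(h(0),\DD)$, interlace them. The interlaced sequence has a limit that agrees with both original limits until its own survival time, at which it blows up if that time is finite. So all three survival times and limits coincide.
\end{proof}

\section{Convergence of the driving processes}\label{sec3}

\begin{theo}\label{driver}
There is a random driver $\DD$, independent of the choices of $\fa$ and $m$, such that the smooth drivers $\DD^\e$ satisfy $E\|\DD^\e-\DD\|_T^p\to0$ for every $T$.
\end{theo}

The operator $m$ converges to the identity by \eqref{besov}. The other components are treated in Lemmas \ref{trees} and \ref{lemR}. Each coordinate of them is a finite linear combination of scalar expressions, so we drop the vector indices.

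We shall use the following bound. If $F$ lies in a fixed finite sum of chaoses and has orthogonal Fourier coefficients, then
\begin{equation}\label{hyper}
\big(E\|F\|_a^q\big)^{2/q}\lesssim\sum_k\jb k^{2b}E|\hat F(k)|^2\qquad(a<b,\ q<\infty).
\end{equation}
Indeed, the right side is the variance of $\jb D^bF(x)$ for centered $F$, and its second moment in general. By equivalence of moments it controls the $W^{b,q}$ norm of $F$, and $W^{b,q}\subset\CC^a$ for large $q$.

\subsection{A cancellation}

Recall that $\hat X(t,0)=0$ and $E[\hat X^\a(t,l)\hat X^\b(s,-l)]=\de^{\a\b}\fa_l^2e^{-\la_l|t-s|}$ for $l\ne0$. Pairing two copies of $X$ across one heat kernel therefore produces sums of the form
$$
S_\zeta(k,\tau)=\sum_{l\ne0}\zeta(k,l)\,2\pi i(k+l)\,m_{k+l}\,\fa_l^2\,e^{-(\la_{k+l}+\la_l)\tau},\qquad\tau>0 .
$$

\begin{lemm}\label{cancel}
Suppose that $0\le\zeta\le1$ and that $\zeta(k,l)=1$ for $|l|\ge C\jb k$. Then, uniformly in $\e$,
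\begin{equation}\label{S}
|S_\zeta(k,\tau)|\lesssim\jb k\,\tau^{-1/2}e^{-c\jb k^2\tau}.
\end{equation}
Moreover $S_\zeta(k,\tau)$ converges as $\e\downarrow0$ to a limit independent of $\fa$ and $m$.
\end{lemm}

\begin{proof}
Since $\la_{k+l}+\la_l\gtrsim\jb k^2$, the terms with $|l|<C\jb k$ contribute $O(\jb k^2e^{-c\jb k^2\tau})$. This satisfies \eqref{S} after decreasing $c$.

For the other terms, note that $\Psi(n)=n\,m_ne^{-\la_n\tau}$ is an odd function of $n\in\R$ whose derivative is bounded uniformly in $\e$ and $\tau$. Thus
$$
\Psi(k+l)+\Psi(k-l)=\Psi(l+k)-\Psi(l-k)=O(|k|).
$$
Combining $l$ with $-l$ leaves at most a constant times $|k|\sum_{l\ge C\jb k}e^{-\la_l\tau}$, which satisfies \eqref{S}. The last assertion is dominated convergence.
\end{proof}

It follows that the operator $\Sigma_\zeta F(t)=\int_0^\infty S_\zeta(D,\tau)F(t-\tau)d\tau$ is a space-time Fourier multiplier whose symbol is bounded uniformly in $\e$ and converges pointwise.

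\subsection{The stationary fields}

For a frequency $z=(\omega,k)\in\R\times\Z$ put $\jb z=1+|\omega|^{1/2}+|k|$. The set $\{\jb z\le\varrho\}$ has measure $O(\varrho^3)$. Splitting into the regions $\jb y\le\jb z/2$, $\jb{z-y}\le\jb z/2$ and the rest gives
\begin{equation}\label{conv}
\int\jb y^{-a}\jb{z-y}^{-b}dy\lesssim\jb z^{3-a-b}\qquad(0<a,b<3<a+b).
\end{equation}
The symbol of $I$ is $O(\jb z^{-2})$, and the symbol $g$ of $\partial I$ satisfies $|g(z)|\lesssim|k|\jb z^{-2}\le\jb z^{-1}$. The Cauchy--Schwarz inequality and \eqref{conv} with $a=b=2$ yield
\begin{equation}\label{loop}
\int|g(y)|^2|g(y+z)|\,|g(y+z')|\,dy\lesssim\jb z^{-1/2}\jb{z'}^{-1/2}.
\end{equation}

The fields in \eqref{XYZ} are sums of constants and of multiple Wiener integrals
$$
\int f(z_1,\dots,z_n)\,e^{2\pi i(\omega t+kx)}\,\hat\xi(dz_1)\cdots\hat\xi(dz_n),\qquad(\omega,k)=z_1+\dots+z_n .
$$
The spectral density of such an integral is at most $n!\,\rho_f$, where $\rho_f(z)=\int_{z_1+\dots+z_n=z}|f|^2$. We say that a family indexed by $\e$ has \emph{order} $a$ if it is a finite sum of such integrals, with $n\ge1$, whose kernels $f^\e$ satisfy two conditions:
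\begin{itemize}
\item $f^\e$ converges pointwise to a limit independent of $\fa$ and $m$;
\item $|f^\e|\le\bar f$, where $\rho_{\bar f}(z)\lesssim\jb z^{-a+\nu}$ for every $\nu>0$.
\end{itemize}

\begin{lemm}\label{reg}
A family of order $a\in\{3,4\}$ converges in $L^p(\Omega;C([0,T],\CC^{(a-3)/2-\k}))$ to a limit independent of $\fa$ and $m$.
\end{lemm}

\begin{proof}
Apply \eqref{hyper} with $2b=a-3-\k$ to a field with kernel $f$, and to its increment between times $s$ and $t$. The right side is bounded by $M_f$ and by $|t-s|^\nu M_f$ respectively, where
$$
M_f=\int\jb k^{a-3-\k}(1+|\omega|)^\nu\rho_f(z)\,dz .
$$
Kolmogorov's criterion then bounds the norm in the statement by a constant times $M_f^{1/2}$. For $3\nu<\k$ we have $M_{\bar f}\lesssim\sum_k\jb k^{-1-\k+3\nu}<\infty$. Apply this to $f=f^\e-\lim f^\e$ and use dominated convergence.
\end{proof}

\begin{lemm}\label{trees}
The components $H,X,Y,Z,Q$ converge as asserted in Theorem \ref{driver}.
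\end{lemm}

\begin{proof}
The operators $m$ and $\Sigma_\zeta$ preserve the order, $\partial I$ raises it by $2$, and $I$ raises it by $4$. By the product formula, a product of two integrals is a sum over the ways of pairing some variables of the first with variables of the second. The unpaired term has kernel $f_1\otimes f_2$, and $\rho_{f_1\otimes f_2}=\rho_{f_1}*\rho_{f_2}$. By \eqref{conv}, it has order $a+b-3$ when the factors have orders $a,b\in\{2,3\}$. The paired integrals in \eqref{loop} converge pointwise by dominated convergence, so only bounds need checking.

\emph{The fields $X$ and $Y$.} The noise $\fa(\e D)\xi$ has order $0$, so $X$ has order $2$. Hence $XX-E[XX]$ has order $1$, and $Y$ has order $3$.

\emph{The fields $Z$ and $H$.} The unpaired part of $YX$ has order $2$. The paired part is a multiple of $\Sigma_1X$, also of order $2$. So $Z$ has order $4$. Since $E[X\cdot X]=(c^\e-1)\Ga(\Id)$, the field $H$ is a fixed constant plus a family of order $4$.

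\emph{The product $YY$.} The unpaired part has order $3$, and two pairings give a constant. By \eqref{loop}, one pairing gives a kernel bounded by a constant times
$$
|g(z_1)g(z_2)|\int|g(y)|^2|g(z_1+y)g(z_2-y)|\,dy\lesssim\jb{z_1}^{-3/2}\jb{z_2}^{-3/2}.
$$
This has order $3$ by \eqref{conv}.

\emph{The product $Z\succeq X$.} There are four kinds of terms.

(i) Nothing is paired. Let $z_1$ and $z_2$ be the total frequencies of $Z$ and $X$. By \eqref{chi} we have $|k_2|\lesssim\jb{z_1}$, so $|g(z_2)|^2\lesssim|k_2|\jb{z_2}^{-3}\lesssim\jb{z_1}\jb{z_2}^{-3}$. The density is thus bounded by the convolution of $\jb{z_1}^{-3+\nu}$ and $\jb{z_2}^{-3}$, which gives order $3$.

(ii) $X$ is paired with the first chaos part of $Z$. This gives a constant.

(iii) $X$ is paired with the factor $X$ in the third chaos part of $Z=\partial Im(YX)$. This gives $\Sigma_\zeta Y$ with $\zeta(k,l)=1-\chi(k+l,-l)$. Lemma \ref{cancel} applies by \eqref{chi}, so the order is $3$.

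(iv) $X$ is paired with a variable of $Y$ in that third chaos part. By \eqref{loop} the kernel is bounded by a constant times
$$
|g(z_1)g(z_2)|\int|g(y)|^2|g(y+z_1)g(y+z_1+z_2)|\,dy\lesssim\jb{z_1}^{-3/2}\jb{z_2}^{-1}\jb{z_1+z_2}^{-1/2}.
$$
Its density is $O(\jb z^{-1}\jb z^{-2+\nu})$ by \eqref{conv}, so the order is again $3$.

Finally, $\chi(-l,l)=0$ for $l\neq0$, so $E[Z\succeq X]=E[Z\cdot X]$. Thus $EQ=0$ by the choice of $B^\e$, and $Q$ has order $3$. Lemma \ref{reg} now applies to $H,Y,Z,Q$. It also applies to $I\fa(\e D)\xi$, whose derivative is $X$.
\end{proof}

\subsection{The random operator}

\begin{lemm}\label{lemR}
The component $R$ converges as asserted in Theorem \ref{driver}.
\end{lemm}

\begin{proof}
Put $\tau=t-s$ and $R_k=R(t,s)e_k$. Writing $n=k+l$, we have
$$
R_k=\sum_{l,l'\ne0}\chi(k,l)\big(1-\chi(n,l')\big)\,2\pi in\,m_ne^{-\la_n\tau}\hat X(s,l)\hat X(t,l')\,e_{n+l'} .
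$$
Depending on the vector indices, the mean is either zero or $S_\zeta(k,\tau)e_k$, with $\zeta(k,l)=\chi(k,l)(1-\chi(k+l,-l))$. By \eqref{S},
$$
\|ER_k\|_{-8\k}\lesssim\tau^{-1+\k}\jb k^{2\k}\jb k^{-8\k}.
$$

The fluctuation lies in the second chaos, and its Fourier coefficients are orthogonal by translation invariance. By \eqref{chi}, a term contributing to the $q$-th coefficient has $|n|\gtrsim\jb k+\jb q$. Hence
\begin{align*}
\operatorname{Var}\hat R_k(q)&\lesssim\sum_{|n|\gtrsim\jb k+\jb q}n^2e^{-2\la_n\tau}\lesssim\tau^{-2+2\k}\sum_{|n|\gtrsim\jb k+\jb q}|n|^{-2+4\k}\\
&\lesssim\tau^{-2+2\k}\jb k^{-10\k}\jb q^{-1+14\k}.
\end{align*}
Using \eqref{hyper} with $-8\k<b<-7\k$ and adding the mean, we obtain
$$
\big(E\|R_k\|_{-8\k}^p\big)^{1/p}\lesssim\tau^{-1+\k}\jb k^{-5\k}.
$$

Since $\CC^{1/2-3\k}$ embeds in the Sobolev space $W^{1/2-4\k,2}$, the Cauchy--Schwarz inequality gives
$$
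\|R(t,s)v\|_{-8\k}\le\sum_k|\hat v(k)|\,\|R_k\|_{-8\k}\lesssim\|v\|_{1/2-3\k}\Big(\sum_k\jb k^{-1+8\k}\|R_k\|_{-8\k}^2\Big)^{1/2}.
$$
By Minkowski's inequality and $\sum_k\jb k^{-1-2\k}<\infty$, the operator norm of $\tau^{1-\k}R(t,s)$ is bounded in $L^p(\Omega)$, uniformly in $s,t,\e$.

The parameter $\e$ enters the fluctuation only through the bounded factor $m_n\fa_l\fa_{l'}$, which tends to one. The mean converges by Lemma \ref{cancel}. All the majorants above are independent of $\e$. Dominated convergence in these sums, and then in $(s,t)$, proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Theorem \ref{driver}, every sequence $\e\downarrow0$ has a subsequence along which, almost surely, $\|\DD^\e-\DD\|_T\to0$ for all $T$. Proposition \ref{cont} defines $h$ and $\Ts$ from $(h(0),\DD)$, independently of the subsequence and of $m$, and gives the blow-up statements. It also shows that the indicators of the three events in the theorem tend to zero almost surely along the subsequence. The probabilities therefore tend to zero as $\e\downarrow0$.
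\end{proof}

\section{Renormalization factors and the trilinear condition}\label{sec4}

Put
$$
F^{\b\ga}=\Ga^\b_{ab}\Ga^\ga_{ab},\qquad G^{\b\ga}=\Ga^\b_{ab}\Ga^a_{\ga b}.
$$
Let $\sum^*$ denote the sum over nonzero $k_1,k_2,k_3$ with $k_1+k_2+k_3=0$, and set
$$
\Lambda=\la_{k_1}+\la_{k_2}+\la_{k_3}=4\pi^2(k_3^2-k_1k_2).
$$
Wick's formula gives
\begin{align*}
E[Y^\b Y^\ga]&=F^{\b\ga}\sum\nolimits^*\la_{k_3}m_{k_3}^2\fa_{k_1}^2\fa_{k_2}^2\int_0^\infty\!\!\int_0^\infty e^{-\la_{k_3}(s+s')-(\la_{k_1}+\la_{k_2})|s-s'|}\,ds\,ds',\\
E[Z^\b X^\ga]&=G^{\b\ga}\sum_{k\ne0}2\pi ik\,m_k\fa_k^2\int_0^\infty\!\!\int_0^\infty e^{-\la_ks}S_1(k,\tau)e^{-\la_k(s+\tau)}\,ds\,d\tau .
\end{align*}
Evaluating the integrals, we find $B^\e=C^\e F+2D^\e G$, where
\begin{equation}\label{CD}
C^\e=\sum\nolimits^*\frac{m_{k_3}^2\fa_{k_1}^2\fa_{k_2}^2}{\Lambda},\qquad
D^\e=\sum\nolimits^*\frac{k_3}{k_1}\,\frac{m_{k_1}m_{k_3}\fa_{k_1}^2\fa_{k_2}^2}{\Lambda}.
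\end{equation}
These sums converge absolutely. We have $C^\e=O(\log\e^{-1})$, and $C^\e\to\infty$ by Fatou's lemma.

\begin{proof}[Proof of Theorem \ref{t2}]
Suppose $m_k=\fa_k^2$. The weight $\fa_{k_1}^4\fa_{k_2}^2\fa_{k_3}^2$ in $D^\e$ is symmetric in $k_2$ and $k_3$. So $k_3/k_1$ may be replaced by $(k_2+k_3)/2k_1=-\frac12$, and $C^\e+2D^\e=0$.

Suppose $m_k=1$. Symmetrize in $k_1$ and $k_2$, and use $1+k_3/k_1+k_3/k_2=-\Lambda/(4\pi^2k_1k_2)$. Since $\sum_{k\ne0}\fa_k^2/k=0$, only the excluded diagonal $k_1+k_2=0$ contributes:
$$
C^\e+2D^\e=-\frac1{4\pi^2}\sum\nolimits^*\frac{\fa_{k_1}^2\fa_{k_2}^2}{k_1k_2}=-\frac1{4\pi^2}\sum_{k\ne0}\frac{\fa_k^4}{k^2}\longrightarrow-\frac1{12}.
$$

In both cases $B^\e=C^\e(F-G)+(C^\e+2D^\e)G$ is therefore bounded exactly when $F=G$. Condition \eqref{tri} implies $F=G$, and the converse follows from
$$
\operatorname{tr}(F-G)=\tfrac12\sum_{\b,a,b}\big(\Ga^\b_{ab}-\Ga^a_{\b b}\big)^2 .
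$$

Under \eqref{tri}, in the notation of \eqref{ap1} and \eqref{ap2}, we thus have $\tilde B^\e=0$ and $B^\e\to-F/12$. Removing $B^\e$ from the equation adds $\frac t2\Ga(B^\e)$ to the solution. By Theorem \ref{t1}, $\tilde h_{\tilde B=0}=h$ and $h_{B=0}=h-\frac t{24}\Ga(F)$. Returning to general $\si$ gives the stated $c^\a$.
\end{proof}

\begin{rem}
The sum displayed for $\tilde D^\e$ in \cite[Section 3.5]{FH} has the fourth power on $\fa(\e(k_1+k_2))$. The kernels computed there give the weight in \eqref{CD}, with the fourth power on $\fa(\e k_1)$.
\end{rem}

\section{Global existence for almost every initial value}\label{sec5}

Assume \eqref{tri}, and let $(\cdot,\cdot)$ be the inner product of $L^2(\T;\R^d)$. For $v\in W^{1,2}$,
\begin{equation}\label{zero}
(\partial v,v\cdot v)=\tfrac13\int_\T\partial\big(\Ga^\a_{\b\ga}v^\a v^\b v^\ga\big)\,dx=0 .
\end{equation}
Write $m=\psi^2$, where $\psi$ is the identity or $\fa(\e D)$. If $h^\e$ solves \eqref{eq}, then $u=\partial h^\e$ solves
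\begin{equation}\label{sbe}
\LL u=\tfrac12\psi^2\partial(u\cdot u)+\fa(\e D)\partial\xi .
\end{equation}

\subsection{The approximating equations}

\begin{lemm}\label{energy}
For every $\e>0$ and $h(0)\in\CC^\de$, the solution of \eqref{eq} is global.
\end{lemm}

\begin{proof}
By Lemma \ref{local}, $u$ is locally bounded on $(0,\Ts^\e)\times\T$. Fix $t_1\in(0,\Ts^\e)$. On $[t_1,\infty)$ let $U$ solve $\LL U=\fa(\e D)\partial\xi$ with $U(t_1)=u(t_1)$. This function is bounded on bounded time intervals.

We have $u=U+\psi y$, where $\LL y=\frac12\psi\partial(u\cdot u)$ and $y(t_1)=0$. The energy identity for the heat equation and \eqref{zero} give
$$
\frac d{dt}\|y\|_{L^2}^2+\|\partial y\|_{L^2}^2=-(\partial\psi y,\ 2U\cdot\psi y+U\cdot U)\le\|\partial y\|_{L^2}^2+C(1+\|y\|_{L^2}^2).
$$
Here $C$ depends on $\sup|U|$ but not on $y$. By Gronwall's inequality $u$ stays bounded in $L^2\subset\CC^{\de-1}$ on bounded intervals. This rules out \eqref{rate}.
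\end{proof}

\subsection{Gaussian stationary measure}

The limit in Theorem \ref{driver} does not depend on $\fa$. We may therefore choose $\fa\in C_0^\infty(\R)$ and $\psi=\fa(\e D)$ for the rest of the paper. Let $u_0$ have law $\mu_{\Id}$ and be independent of $\xi$.

\begin{lemm}\label{inv}
The solution of \eqref{sbe} with initial value $\psi u_0$ has the law of $\psi u_0$ at every time.
\end{lemm}

\begin{proof}
Let $\mathcal E$ be the finite dimensional space of $\R^d$-valued functions with frequencies in $\{k\ne0:\fa_k\ne0\}$, and let $\Pi$ be the projection onto it. Then $u=\psi y$, where $y$ is the diffusion in $\mathcal E$ given by
$$
\LL y=V(y)+\Pi\partial\xi,\qquad V(y)=\tfrac12\psi\partial(\psi y\cdot\psi y),\qquad y(0)=\Pi u_0 .
$$
Its coefficients are smooth, and it does not explode by Lemma \ref{energy}. The law $\ga$ of $\Pi u_0$ is the standard Gaussian measure on $\mathcal E$, which is invariant for the Ornstein--Uhlenbeck part.

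By \eqref{zero}, $(V(y),y)=0$. Also $\operatorname{div}V=0$. Indeed, in the Fourier basis the diagonal entries of the derivative $v\mapsto\psi\partial(\psi y\cdot\psi v)$ are multiples of the zero mode of $y$, which vanishes. Integration by parts gives $\int(V,\nabla\phi)\,d\ga=0$ for all $\phi\in C_0^\infty(\mathcal E)$.

Hence the generator $\mathcal A$ of $y$ satisfies $\int\mathcal A\phi\,d\ga=0$ for these $\phi$. For a diffusion with continuous coefficients and a well-posed martingale problem, this implies that $\ga$ is invariant, by Echeverr\'ia's theorem \cite{E}.
\end{proof}

\subsection{The limit process}

\begin{proof}[Proof of Theorem \ref{t3}]
The first assertion is Lemma \ref{energy}. Fix $\e_j\downarrow0$ along which the drivers converge almost surely. Adding a constant to $h(0)$ only shifts the solutions, so $\Ts$ and $u=\partial h$ depend on $h(0)$ only through $\partial h(0)$. For questions of measurability we work in the separable closure of the smooth functions in $\CC_0^{\de-1}$, which carries $\mu_{\Id}$ and contains $u(t)$ for $t>0$.

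\emph{Global existence.} By \eqref{hyper}, $\|u_0\|_{\de'-1}$ has all moments. Let $h(0)$ be the mean zero primitive of $u_0$. Then $\fa(\e_jD)h(0)\to h(0)$ in $\CC^\de$ almost surely. By Proposition \ref{cont}, the stationary solutions $u^j$ of Lemma \ref{inv} converge to $u$ on $[0,\Ts)$. Fatou's lemma gives
$$
E\int_0^{T\wedge\Ts}\|u(t)\|_{\de-1}^p\,dt\le T\sup_jE\|\fa(\e_jD)u_0\|_{\de-1}^p<\infty .
$$
By \eqref{rate}, the integral is infinite on the event $\{\Ts\le T\}$. Thus $\Ts=\infty$ almost surely. By Fubini's theorem, the set $\mathcal G$ of initial gradients with $P(\Ts=\infty)=1$ has full measure.

\emph{Invariance.} The law of $u^j(t)$ is that of $\fa(\e_jD)u_0$, and $u^j(t)\to u(t)$ almost surely. Hence $u(t)$ has law $\mu_{\Id}$.

\emph{Markov property.} Start \eqref{eq}, with $\e=\e_j$, at time $s$ from a primitive of $v$. If these solutions converge uniformly on $[s,t]$ in $\CC^\de$, let $\mathcal S_{s,t}(v)$ be the gradient of their limit at time $t$. Otherwise let it be an absorbing cemetery point.

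By definition, $\mathcal S_{s,t}(v)$ is a measurable function of $v$ and of the noise on $[s,t]$, and its law depends only on $v$ and $t-s$. Proposition \ref{cont} allows the initial values to vary with $j$. So the flow property of the approximations passes to the limit: almost surely $\mathcal S_{0,t}=\mathcal S_{s,t}\circ\mathcal S_{0,s}$. Since the noise on $[s,t]$ is independent of the past, $u(t)=\mathcal S_{0,t}(u(0))$ is a time-homogeneous Markov process. Started in $\mathcal G$, it almost surely never reaches the cemetery.
\end{proof}

\end{document}
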